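\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cP}{{\cal P}}
\newcommand{\rIm}{\operatorname{Im}}
\newcommand{\rRe}{\operatorname{Re}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bf A short proof of weighted decay\medskip\\
for the magnetic Schr\"odinger equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We give a short self-contained proof of the theorem of Komech and Kopylova
on the $|t|^{-3/2}$ decay in weighted norms for the 3D Schr\"odinger equation
with large magnetic and scalar potentials. One differential inequality with an
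explicit weight controls the resolvent at all positive energies. The Huygens
principle and Bernstein's dyadic argument then give a Gaussian formula for the
dynamical group, from which the decay is read off. The proof also lowers the
weight from $\sigma>5/2$ to the sharp range $\sigma>3/2$, and it requires no
derivatives of the potentials except the divergence of the magnetic one.
\smallskip

\noindent
{\em Keywords}: magnetic Schr\"odinger equation, weighted decay,
Carleman estimate, Huygens principle.
\smallskip

\noindent
{\em Mathematics Subject Classification}: 35Q41, 35B40, 47A40, 81U05
\end{abstract}

\section{Introduction}
This paper concerns the long-time behavior of solutions to the equation
\begin{equation}\label{SE}
 i\dot\psi(x,t)=H\psi(x,t),\qquad H=[-i\nabla-A(x)]^2+V(x),\qquad x\in\R^3.
\end{equation}
We write $\|\cdot\|$ for the norm in $L^2=L^2(\R^3)$, and
$(u,v)=\int u\bar v\,dx$. The weighted spaces $L^2_\sigma$ and $\cH^1_\sigma$
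have the norms
$$
 \|u\|_\sigma=\|\jb x^\sigma u\|,\qquad
 \|u\|_{\cH^1_\sigma}=\|u\|_\sigma+\|\nabla u\|_\sigma,\qquad
 \jb x=(1+|x|^2)^{1/2}.
$$
The potentials are real and measurable, and satisfy
\begin{equation}\label{V}
 |V(x)|+|A(x)|+|\nabla\cdot A(x)|\le C\jb x^{-\beta},\qquad\beta>3,
\end{equation}
where the divergence is taken in the sense of distributions. Thus $H=H_0+W$ with
\begin{equation}\label{W}
 H_0=-\Delta,\qquad Wu=2iA\cdot\nabla u+(i\nabla\cdot A+|A|^2+V)u.
\end{equation}
The operator $W$ is symmetric and $H_0$-compact. Hence $H$ is selfadjoint on
the Sobolev space $H^2$, and its negative spectrum is discrete. Let $\cP_c$ be the
projection onto the continuous spectral subspace of $H$. We suppose that zero is
neither an eigenvalue nor a resonance; this is condition (\ref{SC}) below.
We prove in Theorem \ref{main} that
\begin{equation}\label{full}
 \|e^{-itH}\cP_c f\|_{-\sigma}\le C\jb t^{-3/2}\|f\|_\sigma,\qquad
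 t\in\R,\quad\sigma>3/2.
\end{equation}
This contains the main theorem of Komech and Kopylova \cite{KK}. There the
spectral condition is the same, but $\sigma>5/2$, $V\in C$, $A\in C^2$, and decay
of $\nabla A$ and $\nabla\nabla A$ is assumed in addition to (\ref{V}).

For $A=0$, decay of this type is due to Jensen and Kato \cite{JK}. The proof
in \cite{KK} follows their scheme, and has four stages:
\smallskip\\
a) the limiting absorption principle, by Agmon's method \cite{A} and the theorem
of Koch and Tataru \cite{KT} on embedded eigenvalues;\\
b) a high energy bound, by a spectral representation of magnetic operators;\\
c) bounds for two derivatives of the resolvent, separately at low and at high
energies, based on such bounds for the free resolvent;\\
d) a partition of unity in the energy, and the Jensen--Kato lemma on Fourier
integrals.
\smallskip\\
Other proofs of the high energy bound are given in \cite{EGS,Vod,MPS}.
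Larra\'in-Hubach, Shapiro and Vodev \cite{LSV} showed that a Carleman estimate for
the free Laplacian covers medium and high energies at once, for bounded
short-range potentials. The shortest earlier route to the theorem known to us is
to replace a) and b) by \cite{LSV}, and to keep c) and d). Beceanu and Kwon
\cite{BK} proved $L^1\to L^\infty$ decay. They require four derivatives of $A$ and
a second spectral condition, so their result does not include that of \cite{KK}.

Our proof has two ingredients. The first, Theorem \ref{Carl}, replaces a) and b).
It is a Carleman estimate obtained by the spherical energy method of Kato
\cite{K}, Cardoso and Vodev \cite{CV}, and Datchev \cite{D}. The idea of absorbing
all of $W$ into such an estimate, uniformly in the energy, is taken from
\cite{LSV}. The weights in \cite{LSV} are defined piecewise, with several linked
parameters. We use the Morawetz weight $w=r/\sqrt{r^2+L^2}$ and take the
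derivative of the phase proportional to $\log w$. Then the errors caused by the phase
are small constant multiples of the main term, and the estimate reduces to one
pointwise inequality. This shortcut uses the fast decay in (\ref{V}), so it does
not recover the full generality of \cite{LSV}.

The second ingredient, Lemma \ref{Bern}, replaces c) and d). We show that
$[1+WR_0(k)]^{-1}f$, where $R_0(k)=(H_0-k^2)^{-1}$, is the Fourier transform in $k$
of a finite measure. This way of proving dispersive bounds comes from the work of
Goldberg and Schlag \cite{GS}, Goldberg \cite{G}, and Beceanu and Goldberg \cite{BG}.
Those papers work in $L^1$, where a gradient term is a serious obstacle
(see \cite{BK}). We work in a weighted $L^2$ space, where the gradient is
controlled by the energy of the free wave equation. The classical argument of
Bernstein \cite[Ch.~I, \S6]{Kz} then takes the place of an operator Wiener theorem.

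None of the results just listed is used below. We rely only on textbook facts:
Kirchhoff's formula, Hardy's inequality, Plancherel's theorem, local elliptic
regularity and compactness, the Fredholm alternative, and Stone's formula.

\section{Free equation}
It suffices to prove (\ref{full}) with $\sigma$ replaced by a smaller number $a$.
We fix $a$ and $\alpha$ such that
\begin{equation}\label{aa}
 3/2<a<\min(\sigma,2,\beta/2),\qquad 1/2<\alpha<a-1 .
\end{equation}
In particular, $L^2_a\subset L^1$. We use $k=\sqrt\omega$ as the spectral
parameter, and set
\begin{equation}\label{R0}
 R_0(k)g(x)=\int\frac{e^{ik|x-y|}}{4\pi|x-y|}\,g(y)\,dy,\qquad
 \rIm k\ge0,\quad g\in L^2_a .
\end{equation}
Then $(H_0-k^2)R_0(k)g=g$, and $R_0(k)=(H_0-k^2)^{-1}$ for $\rIm k>0$.
Consider the wave propagator, which is given by Kirchhoff's formula:
$$
 S(s)g(x)=\frac{\sin(s\sqrt{H_0})}{\sqrt{H_0}}\,g(x)
 =\frac1{4\pi s}\int_{|x-y|=s}g(y)\,dS(y),\qquad s>0 .
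$$

\begin{lemma}\label{Huy}
For $g\in L^2_a$ and $\rIm k\ge 0$,
\begin{equation}\label{wave}
 \|S(s)g\|_{\cH^1_{-a}}\le C\jb s^{-a}\|g\|_a,\qquad
 R_0(k)g=\int_0^\infty e^{iks}S(s)g\,ds .
\end{equation}
In particular, the operators $R_0(k):L^2_a\to\cH^1_{-a}$ are uniformly bounded.
\end{lemma}
\begin{proof}
Plancherel's theorem and Hardy's inequality $\||x|^{-1}u\|\le2\|\nabla u\|$,
applied in $x$ and in $\xi$, give
$$
 \|\nabla S(s)g\|\le\|g\|,\qquad \||x|^{-1}S(s)g\|\le2\|g\|,\qquad
 \|S(s)g\|\le\||\xi|^{-1}\hat g\|\le2\||x|g\| .
$$
Write $g=g_1+g_2$, where $g_1$ is the restriction of $g$ to the ball $|y|<s/2$.
By Kirchhoff's formula, $S(s)g_1$ vanishes for $|x|<s/2$. Hence
$$
 \|S(s)g_1\|_{\cH^1_{-a}}\le3\jb{s/2}^{-a}\|\jb xg\|,\qquad
 \|S(s)g_2\|_{\cH^1_{-a}}\le3\|g_2\|\le3\jb{s/2}^{-a}\|g\|_a .
$$
This proves the bound. For $g\in C_0^\infty$ the integral formula is (\ref{R0}) in
polar coordinates centered at $x$. It extends to $L^2_a$ by continuity.
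\end{proof}

Next, for $b>0$ and $L>1$ we introduce three functions of $r=|x|$:
\begin{equation}\label{wts}
 w=\frac r{\sqrt{r^2+L^2}},\qquad
 p=-\frac b4\log w=\frac b8\log\Big(1+\frac{L^2}{r^2}\Big),\qquad
 \varphi=-\int_r^\infty p(r')\,dr' .
\end{equation}
The function $p$ is positive and integrable on $(0,\infty)$, so $\varphi$ is
bounded. Moreover,
\begin{equation}\label{low}
 w'\ge\frac1{L\jb r^{3}},\qquad
 \frac{w'}w=\frac{L^2}{r(r^2+L^2)}\ge\frac1{\jb r^{3}},\qquad
 p\ge\frac{b\log L}{4\jb r^{2}} .
\end{equation}
The last bound follows from $\log(1+\theta L^2)\ge\theta\log(1+L^2)$ with
$\theta=\jb r^{-2}$. The following estimate is proved in Appendix A.

\begin{theorem}\label{Carl}
Let $k\in\R$, $|k|\ge b$, $g\in C_0^\infty(\R^3)$, and $u=R_0(k)g$. Then
\begin{equation}\label{carl}
 \int e^{2\varphi}w'\big(|\nabla u|^2+k^2|u|^2\big)dx
 \le\int e^{2\varphi}\frac wp\,|g|^2dx+8k\rIm(u,g).
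\end{equation}
\end{theorem}

\section{Perturbed equation}
Since $2a<\beta$, the operator $W:\cH^1_{-a}\to L^2_a$ is bounded. By density of
$C_0^\infty$,
\begin{equation}\label{sym}
 (Wu,v)=(u,Wv),\qquad u,v\in\cH^1_{-a}.
\end{equation}
We study the operators $K(k)=WR_0(k)$ in the Hilbert space $L^2_a$.

\begin{lemma}\label{lK}
The operators $K(k)$, $\rIm k\ge0$, are compact in $L^2_a$, and
\begin{equation}\label{Hol}
 \|K(k)-K(l)\|_{\cL(L^2_a)}\le C|k-l|^\alpha,\qquad\rIm k,\ \rIm l\ge0 .
\end{equation}
For $f\in L^2_a$ and $h>0$,
\begin{equation}\label{Pl}
 \int_\R\|K(k)f\|_a^2\,dk\le C\|f\|_a^2,\qquad
 \int_\R\|[K(k+h)-K(k)]f\|_a^2\,dk\le Ch^{2\alpha}\|f\|_a^2 .
\end{equation}
\end{lemma}
\begin{proof}
If $g$ ranges over a bounded set in $L^2_a$, then $u=R_0(k)g$ is bounded in
$\cH^1_{-a}$. It is also bounded in $H^2_{\rm loc}$, since $\Delta u=-k^2u-g$. Hence
$Wu$ ranges over a precompact set in $L^2_{\rm loc}$. The $L^2_a$-norm of $Wu$ over
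the region $|x|>R$ is $\cO(R^{2a-\beta})$, and the compactness follows.

By Lemma \ref{Huy},
$$
 K(k)f=\int_0^\infty e^{iks}WS(s)f\,ds,\qquad
 \|WS(s)f\|_a\le C\jb s^{-a}\|f\|_a .
$$
Further, $|e^{iks}-e^{ils}|\le2|k-l|^\alpha s^\alpha$, and
$s^\alpha\jb s^{-a}$ belongs to $L^1\cap L^2(0,\infty)$ by (\ref{aa}). This gives
(\ref{Hol}) directly, and (\ref{Pl}) by Plancherel's theorem for $L^2_a$-valued
functions.
\end{proof}

\subsection{Positive energies}
\begin{theorem}\label{apr}
For every $b>0$,
\begin{equation}\label{apri}
 \|g\|_a\le C(b)\|[1+K(k)]g\|_a,\qquad g\in L^2_a,\quad k\in\R,\quad|k|\ge b .
\end{equation}
\end{theorem}
\begin{proof}
By density we may take $g\in C_0^\infty$. Set $u=R_0(k)g$ and $f=g+Wu$. Then
$\rIm(u,g)=\rIm(u,f)$ by (\ref{sym}), and $|g|^2\le2|f|^2+2|Wu|^2$. By (\ref{low})
and (\ref{V}),
$$
 \frac wp\,|Wu|^2\le\frac{4\jb r^5w'}{b\log L}\,|Wu|^2
 \le\frac{C_1(b)}{\log L}\,w'\big(|\nabla u|^2+k^2|u|^2\big),
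$$
where $C_1(b)$ does not depend on $k$ or $L$. Fix $L$ so large that
$C_1(b)/\log L\le1/4$. The left side of (\ref{carl}) is finite, since
$|u|+|\nabla u|=\cO(1/r)$. Hence it absorbs the contribution of $Wu$:
$$
 \frac12\int e^{2\varphi}w'\big(|\nabla u|^2+k^2|u|^2\big)dx
 \le2\int e^{2\varphi}\frac wp\,|f|^2dx+8|k|\,|(u,f)| .
$$
Put $X^2=\|\nabla u\|_{-a}^2+k^2\|u\|_{-a}^2$. Since $\varphi$ is bounded, $w\le1$,
and $a>3/2$, the bounds (\ref{low}) now give
$$
 X^2\le C\|f\|_a^2+CX\|f\|_a,
$$
with $C$ independent of $k$. Therefore $X\le C\|f\|_a$, and
$\|g\|_a\le\|f\|_a+\|Wu\|_a\le C(b)\|f\|_a$.
\end{proof}

\subsection{Zero energy}
Let $L^2_{-1/2-0}$ be the intersection of the spaces $L^2_{-s}$, $s>1/2$.
As in \cite{KK}, we impose the
\begin{equation}\label{SC}
 \mbox{\bf Spectral Condition:}\qquad
 \psi\in L^2_{-1/2-0},\quad\psi+R_0(0)W\psi=0\quad\Longrightarrow\quad\psi=0 .
\end{equation}
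We will apply it only to functions $\psi\in\cH^1_{-a}$.

\begin{cor}\label{inv}
Let (\ref{V}) and (\ref{SC}) hold. Then for some $\eta>0$ the operator
$T(k)=[1+K(k)]^{-1}\in\cL(L^2_a)$ exists in the strip $0\le\rIm k\le\eta$, and is
uniformly bounded and norm continuous there.
\end{cor}
\begin{proof}
Suppose that $g+K(0)g=0$ with $g\in L^2_a$, and set $\psi=R_0(0)g$. For $s>1/2$ the
$L^2_{-s}$-norm of the function $x\mapsto|x-y|^{-1}$ is bounded uniformly in $y$.
Since $g\in L^1$, it follows that $\psi\in L^2_{-1/2-0}$. Also $W\psi=-g$, so
$\psi+R_0(0)W\psi=0$. Thus $\psi=0$ by (\ref{SC}), and $g=0$.

By the Fredholm alternative, $T(0)$ exists. By (\ref{Hol}), $T(k)$ exists and is
uniformly bounded on some interval $[-b,b]$. For the remaining real $k$ the same
holds by Theorem \ref{apr} and the Fredholm alternative. Finally, (\ref{Hol}) and
the Neumann series extend the bound to a strip and give the continuity.
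\end{proof}

\subsection{Fourier transform in $k$}
\begin{lemma}\label{Bern}
Let (\ref{V}) and (\ref{SC}) hold. Then for every $f\in L^2_a$,
\begin{equation}\label{G}
 T(k)f=f+\int_\R e^{iks}G(s)\,ds,\quad k\in\R,\qquad\mbox{where}\quad
 \int_\R\|G(s)\|_a\,ds\le C\|f\|_a .
\end{equation}
\end{lemma}
\begin{proof}
Set $\gamma(k)=T(k)f-f$. We have
$$
 \gamma(k)=-T(k)K(k)f,\qquad
 \gamma(k+h)-\gamma(k)=-T(k+h)[K(k+h)-K(k)]\,(f+\gamma(k)).
$$
By Corollary \ref{inv} and (\ref{Pl}), the norm of $\gamma$ in $L^2(\R,L^2_a)$ is
at most $C\|f\|_a$. The norm of $\gamma(\cdot+h)-\gamma$ is at most
$Ch^\alpha\|f\|_a$: we use (\ref{Pl}) for the term with $f$, and (\ref{Hol}) for the
term with $\gamma(k)$. By Plancherel's theorem, $\gamma$ is the Fourier transform of
a function $G$ such that
$$
 \int\|G(s)\|_a^2\,ds\le C\|f\|_a^2,\qquad
 \int|e^{ihs}-1|^2\|G(s)\|_a^2\,ds\le Ch^{2\alpha}\|f\|_a^2 .
$$
The first bound controls the integral of $\|G(s)\|_a$ over $|s|\le1$. In the second
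take $h=2^{-j}$, $j\ge0$. Then $|e^{ihs}-1|\ge1/2$ for $2^j\le|s|\le2^{j+1}$, and
the Cauchy--Schwarz inequality gives
$$
 \int_{2^j\le|s|\le2^{j+1}}\|G(s)\|_a\,ds\le C2^{j(1/2-\alpha)}\|f\|_a .
$$
These bounds are summable because $\alpha>1/2$. The identity in (\ref{G}) holds for
every $k$, since both sides are continuous.
\end{proof}

\section{Time decay}
\begin{theorem}\label{main}
Let (\ref{V}) and (\ref{SC}) hold, and let $\sigma>3/2$. Then the decay
(\ref{full}) holds for all $f\in L^2_\sigma$.
\end{theorem}
\begin{proof}
Take $f,\tilde f\in L^2_a$. For $0\le\rIm k\le\eta$ set
$$
 g(k)=T(k)f,\qquad u(k)=R_0(k)g(k),\qquad\Phi(k)=(u(k),\tilde f),
$$
and define $\tilde g(k)$, $\tilde u(k)$ in the same way from $\tilde f$. Thus
$f=g+Wu$ and $\tilde f=\tilde g+W\tilde u$.
\smallskip

\noindent{\it Step i)} The function $\Phi$ is bounded and continuous in the strip, by
Lemma \ref{Huy} and Corollary \ref{inv}. For nonreal $k^2$ we have $u(k)\in H^2$ and
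$(H-k^2)u(k)=f$, so $\Phi(k)=((H-k^2)^{-1}f,\tilde f)$. By Stone's formula, the
spectral measure of $H$ for the pair $f,\tilde f$ has no atoms in $[0,\infty)$, and
has there the density $[\Phi(\sqrt\lambda)-\Phi(-\sqrt\lambda)]/2\pi i$.
Since $L^2_a$ is dense and the negative spectrum is discrete, $\cP_c$ is the
spectral projection onto $[0,\infty)$. The substitution $\lambda=k^2$ gives
\begin{equation}\label{Stone}
 (e^{-\tau H}\cP_cf,\tilde f)=\frac1{\pi i}\int_\R e^{-\tau k^2}\Phi(k)\,k\,dk,
 \qquad\rRe\tau>0 .
\end{equation}

\noindent{\it Step ii)} Let $k,l\in\R$. By (\ref{sym}) and (\ref{R0}),
$$
 \Phi(k)-(f,\tilde u(-l))=(u(k),\tilde g(-l))-(g(k),\tilde u(-l))
 =\big([R_0(k)-R_0(l)]g(k),\tilde g(-l)\big).
$$
The case $k=l$ shows that $(f,\tilde u(-l))=\Phi(l)$, so the left side is
$\Phi(k)-\Phi(l)$. The kernel of $[R_0(k)-R_0(l)]/(k-l)$ is bounded by $1/4\pi$, and
$g(k)$ is continuous in $L^1$. Hence, by dominated convergence,
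$$
 \Phi'(k)=\frac i{4\pi}\iint e^{ik|x-y|}g(k,y)\,\overline{\tilde g(-k,x)}\,dx\,dy .
$$
Let $G$ be as in Lemma \ref{Bern}, and consider the measure
$dm(s,y)=[\delta(s)f(y)+G(s,y)]\,ds\,dy$ on $\R\times\R^3$. Its total variation is
at most $C\|f\|_a$, because $L^2_a\subset L^1$. Define $\tilde m$ in the same way
from $\tilde f$. Then
\begin{equation}\label{der}
 \Phi'(k)=\frac i{4\pi}\iint e^{ik(|x-y|+s+s')}\,dm(s,y)\,
 d\overline{\tilde m}(s',x).
\end{equation}
In particular, $\Phi'$ is bounded and continuous.
\smallskip

\noindent{\it Step iii)} We integrate by parts once in (\ref{Stone}), insert
(\ref{der}), and evaluate the Gaussian integral in $k$:
\begin{align*}
 (e^{-\tau H}\cP_cf,\tilde f)&=\frac1{2\pi i\tau}\int_\R e^{-\tau k^2}\Phi'(k)\,dk\\
 &=\frac1{(4\pi\tau)^{3/2}}\iint e^{-(|x-y|+s+s')^2/4\tau}\,dm(s,y)\,
 d\overline{\tilde m}(s',x).
\end{align*}
The last exponential has modulus at most one. Letting $\tau\to it$, we obtain
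$$
 |(e^{-itH}\cP_cf,\tilde f)|\le C|t|^{-3/2}\|f\|_a\|\tilde f\|_a .
$$
Since $a<\sigma$, this proves (\ref{full}) for $|t|\ge1$. For $|t|\le1$ it follows
from the unitarity of $e^{-itH}$.
\end{proof}

\begin{remark}\rm
The range $\sigma>3/2$ is sharp already for $W=0$. Indeed, for $f\in C_0^\infty$ we
have $(4\pi|t|)^{3/2}|(e^{-itH_0}f,f)|\to|\int f\,dx|^2$ as $t\to\infty$. So
(\ref{full}) implies $|\int f\,dx|\le C\|f\|_\sigma$, which is false for
$\sigma\le3/2$.
\end{remark}

\appendix
\section{Proof of Theorem \ref{Carl}}
We use polar coordinates $x=r\theta$. Primes denote derivatives in $r$. The norm and
the scalar product in $L^2(S^2)$ are denoted by $|\cdot|_S$ and $(\cdot,\cdot)_S$,
and $\nabla_S$, $\Delta_S$ are the gradient and the Laplacian on the unit sphere.
The function $u$ is smooth, and $\Delta u+k^2u=-g$. Put $v=re^\varphi u$ and
$F=re^\varphi g$. Since $\varphi'=p$, the equation becomes
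\begin{equation}\label{eqv}
 v''+(k^2+p^2)v+r^{-2}\Delta_Sv=2pv'+p'v-F .
\end{equation}
Define
\begin{align*}
 E(r)&=|v'|_S^2+(k^2+p^2)|v|_S^2-r^{-2}|\nabla_Sv|_S^2,\\
 N(r)&=|v'|_S^2+(k^2+p^2)|v|_S^2+r^{-2}|\nabla_Sv|_S^2 .
\end{align*}

\noindent{\it Step i)} We differentiate $wE$, using (\ref{eqv}) and the identity
$wp'=-bw'/4$:
\begin{align*}
 (wE)'={}&\big[w'E+2wr^{-3}|\nabla_Sv|_S^2\big]
 -\frac b2\,w'\big[\rRe(v,v')_S+p|v|_S^2\big]\\
 &+w\big[4p|v'|_S^2-2\rRe(F,v')_S\big].
\end{align*}
The first bracket is at least $w'N$, since $w/r\ge w'$. The second bracket is at
most $N/b$, since $b\le|k|$ gives
$$
 2b|v|_S|v'|_S\le k^2|v|_S^2+|v'|_S^2\le N,\qquad
 2bp|v|_S^2\le(k^2+p^2)|v|_S^2\le N .
$$
The third bracket is at least $-|F|_S^2/4p$. Therefore
\begin{equation}\label{key}
 (wE)'\ge\frac12\,w'N-\frac w{4p}\,|F|_S^2 .
\end{equation}

\noindent{\it Step ii)} As $r\to0$, we have $v=\cO(r)$ and $E=\cO(1)$, so $wE\to0$.
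As $r\to\infty$, formula (\ref{R0}) with compactly supported $g$ gives
$$
 u=r^{-1}e^{ikr}u_\infty(\theta)+\cO(r^{-2}),\qquad
 \nabla u=ik\theta u+\cO(r^{-2})
$$
with a continuous function $u_\infty$. Since $w\to1$ and $p,\varphi\to0$, it follows
that $wE\to2k^2|u_\infty|_S^2$. On the other hand, by Green's formula,
$$
 \rIm(u,g)=-\lim_{r\to\infty}r^2\rIm(u,u')_S=k|u_\infty|_S^2 .
$$
Hence integration of (\ref{key}) over $(0,\infty)$ yields
\begin{equation}\label{int}
 2\int_0^\infty w'N\,dr\le\int e^{2\varphi}\frac wp\,|g|^2dx+8k\rIm(u,g).
\end{equation}

\noindent{\it Step iii)} It remains to return from $v$ to $u$. We have
$re^\varphi u'=(v'-v/r)-pv$. So the left side of (\ref{carl}) is at most
$$
 \int_0^\infty w'\Big(2|v'-v/r|_S^2+(k^2+2p^2)|v|_S^2
 +r^{-2}|\nabla_Sv|_S^2\Big)dr .
$$
Finally, $|v'-v/r|_S^2=|v'|_S^2-(|v|_S^2/r)'$, and $w''\le0$. An integration by
parts, in which the boundary terms vanish, gives
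$$
 \int_0^\infty w'|v'-v/r|_S^2\,dr
 =\int_0^\infty\Big(w'|v'|_S^2+\frac{w''}r|v|_S^2\Big)dr
 \le\int_0^\infty w'|v'|_S^2\,dr .
$$
Thus the left side of (\ref{carl}) does not exceed the left side of (\ref{int}).
\qed

\end{document}
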